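\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nnot}{{\sim}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\mt}[1]{\mathbb{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ISL}{\mathcal{IS}_{\leq}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Imp}{Imp}
\renewcommand{\phi}{\varphi}

\begin{document}

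\title{Finite axiomatizability of finite-valued lattice-based logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logical matrix is lattice-based if its algebra has a lattice reduct and its designated set is upward closed; the remaining connectives are arbitrary. Finite matrices of this kind define many of the familiar many-valued logics, including all finite-valued extensions of the Belnap-Dunn logic and of the logic of involutive Stone algebras. Some of these logics have a finite Hilbert calculus and some do not. We give an algorithm that decides which is the case for any finite set of finite lattice-based matrices, and that produces a calculus whenever one exists. Neither distributivity, nor proof by cases, nor protoalgebraicity is assumed. The proof has two steps: we show that every failure of finite axiomatizability is witnessed by a single finite configuration, and then that the existence of such a configuration is decidable. For super-Belnap logics we also give the answer explicitly. Those that are both finite-valued and finitely axiomatizable form, with finitely many exceptions, three infinite families indexed by the odd cycles.
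\end{abstract}

\maketitle

\section{Introduction}

Finite matrices have been used to define logics since the work of \L ukasiewicz and Post, and one of the first questions asked about a logic so defined is whether it has a finite Hilbert calculus. The answer is always positive for two-element matrices~\cite{Ra81}, but it can be negative with three elements~\cite{Wr79}. Most matrices of logical interest have some extra structure: their truth values form a lattice, and the designated values form an upward closed set. We call such matrices \emph{lattice-based}.

Two well-studied sources of examples are the extensions of the Belnap-Dunn logic $\B$, known as \emph{super-Belnap logics}~\cite{Ri12,APR,Pr}, and the extensions of the logic $\ISL$ of involutive Stone algebras. Marcelino and Rivieccio~\cite{MR} approach the axiomatization of $\ISL$ and its extensions through multiple-conclusion calculi. A finite calculus of that kind can be turned into a finite Hilbert calculus when the logic admits proof by cases~\cite[Thm.~5.37]{SS}. Another general finite basis theorem covers the protoalgebraic filter-distributive logics~\cite{Pa03}. These hypotheses are restrictive: $\ISL$ is not protoalgebraic~\cite{MR}, and only finitely many super-Belnap logics admit proof by cases~\cite{Pr}. In fact, some finite-valued super-Belnap logics have no finite Hilbert calculus at all~\cite{APR,Pr}. The general results closest to our subject are due to P\v{r}enosil~\cite{Pr2}. For finite families of finite matrices over De Morgan lattices, he obtains finite Hilbert calculi when the designated sets are prime upsets, and finite Gentzen calculi when they are filters.

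In this paper we solve the problem for all finite lattice-based matrices. \emph{There is an algorithm that decides whether the logic of a given finite set of finite lattice-based matrices is finitely axiomatizable, and outputs a finite Hilbert calculus if it is} (Theorem~\ref{th:main}). The lattices need not be distributive, and the other connectives need not be monotone. This may be compared with the situation for identities, where the finite basis problem is undecidable for arbitrary finite algebras~\cite{Mc96} and always has a positive answer for finite algebras with a lattice reduct~\cite{Ba77}.

A standard way to refute finite axiomatizability is to build a large counter-model that looks like a model to every rule with few variables. Graphs of large chromatic number are often used for this purpose; see for instance~\cite{HJ,Pr}. We show that one construction of this sort always suffices: place a copy of a fixed finite matrix on each edge of a complete graph. We call the fixed matrix, together with its attaching maps, an \emph{obstruction}. This does not yet give an algorithm. Without protoalgebraicity, a reduced model need not embed into a product of the given matrices, and the argument gives no bound on the size of an obstruction. We therefore use the lattice order to translate the search for one into a finite satisfiability problem involving transitive closure, which we then decide.

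We proceed as follows. Section~\ref{sec:prel} fixes the terminology and states the results we import. Section~\ref{sec:lat} reduces finite axiomatizability to a property of finite matrices. In Section~\ref{sec:sem} we characterize it by the absence of obstructions (Theorem~\ref{th:obs}) and exhibit an obstruction for an extension of $\ISL$. Section~\ref{sec:ax} contains the decision procedure. In Section~\ref{sec:sb} we list the super-Belnap logics that are both finite-valued and finitely axiomatizable (Theorem~\ref{th:sb}). Section~\ref{sec:conc} mentions some open problems.

\section{Algebraic and logical preliminaries}
\label{sec:prel}

Our general references are~\cite{BS} for universal algebra and~\cite{Wo88} for logical matrices. All signatures are finite.

A \emph{matrix} $\mt A=\la\alg A,D_{\mt A}\ra$ consists of an algebra and a possibly empty set of designated elements. A \emph{morphism} of matrices is a homomorphism that preserves designation. An \emph{embedding} is an injective morphism that also reflects designation. A tuple in a product is designated when all its entries are. If $\mt B$ is a submatrix of $\prod_{i\in I}\mt B_i$ and $J\subseteq I$, then $\mt B_J$ denotes the submatrix of $\prod_{i\in J}\mt B_i$ whose universe is the projection of $B$.

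We write $\Log\CM$ for the single-conclusion consequence relation determined by a set $\CM$ of matrices. A logic is \emph{finite-valued} if it equals $\Log\CM$ for a finite set $\CM$ of finite matrices; such a logic is finitary. A \emph{rule} has finitely many premisses and one conclusion. A logic is \emph{finitely axiomatizable} if it is the least logic containing some finite set of rules, and $L+\R$ is the least extension of $L$ containing the rules $\R$. A \emph{model} of $L$ is a matrix in which all consequences of $L$ are valid. Validity is preserved by submatrices and products.

We shall use the following four results.

\begin{theorem}[J\'onsson, see~\cite{BS}; Baker~\cite{Ba77}]
\label{th:baker}
Let $\V$ be the variety generated by finitely many algebras that have a lattice reduct and at most $m$ elements each. Then every subdirectly irreducible member of $\V$ has at most $m$ elements, and a finite equational basis of $\V$ can be effectively constructed.
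\end{theorem}

The finitely generated free algebras of such a variety are finite and computable, and membership of a finite algebra in it is decidable.

The \emph{guarded negation fragment} of first-order logic consists of the formulas built from relational atoms and equalities by $\land$, $\lor$, $\exists$ and guarded negations $\alpha\land\neg\psi$, where $\alpha$ is an atom containing all free variables of $\psi$. Sentences may be negated freely.

\begin{theorem}[\cite{BCS}]
\label{th:gn}
Every satisfiable sentence of the guarded negation fragment has a finite model.
\end{theorem}

Constants may be allowed here. Indeed, one can replace them by existentially quantified variables $\bar z$, append $\bar z$ to the arguments of every relation, and use a new atom in $\bar z$ to guard the negations of former sentences.

The logic WMSO+U extends first-order logic with quantification over finite sets and with a quantifier saying that a formula holds for arbitrarily large finite sets.

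\begin{theorem}[\cite{BT}]
\label{th:wmso}
It is decidable whether a sentence of WMSO+U holds in some infinite binary tree labelled by a given finite alphabet.
\end{theorem}

The last result is needed only in Section~\ref{sec:sb}.

\begin{theorem}[Sparse incomparability~\cite{FV,Ku}]
\label{th:sparse}
For every finite relational structure $X$ and all integers $d,q$, there is a finite structure $X'$ of girth greater than $d$ that maps homomorphically to $X$ and has the following property: if $X'$ maps homomorphically to a structure with at most $q$ elements, then so does $X$.
\end{theorem}

It includes Erd\H{o}s's theorem that there are graphs with arbitrarily large girth and chromatic number.

\section{Lattice-based matrices}
\label{sec:lat}

\begin{definition}
A set $\CM$ of matrices is \emph{lattice-based} if there are binary terms $\land,\lor$ that define a lattice on each member of $\CM$, and each designated set is upward closed in that lattice.
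\end{definition}

Until the end of Section~\ref{sec:ax}, we fix a finite lattice-based set $\CM$ of finite matrices. We let $L:=\Log\CM$, we let $\V$ be the variety generated by the algebras of $\CM$, and we let $m\geq2$ bound their sizes.

A Hilbert calculus has no built-in rule of replacement, so our first task is to derive all identities of $\V$ from finitely many rules. Let $\mathcal C$ be the finite set consisting of the formula $x$ and the formulas
\[
(t(x,z_1,\dots,z_m)\lor z_{m+1})\land z_{m+2},
\]
where $t$ ranges over representatives of the $(m+1)$-ary terms modulo $\V$. The next Lemma is a lattice version of a known result on principal congruences in congruence-distributive varieties (see~\cite{DJMM}).

\begin{lemma}
\label{lem:ctx}
Let $\alg B\in\V$ be finite, and let $\la c,d\ra$ belong to the congruence generated by $\la a,b\ra$. Then there is a sequence from $c$ to $d$ in which any two consecutive entries are $C(a,\bar e)$ and $C(b,\bar e)$, in some order, for some $C\in\mathcal C$ and some $\bar e$ in $B$.
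\end{lemma}

\begin{proof}
Congruence classes are convex sublattices, so we may assume that $d$ covers $c$. Choose a subdirectly irreducible quotient $\pi\colon\alg B\to\alg S$ with $\pi c\neq\pi d$. There is a Mal'cev chain from $\pi c$ to $\pi d$ whose links are images of $\{\pi a,\pi b\}$ under unary polynomials of $\alg S$. The map $y\mapsto(y\lor\pi c)\land\pi d$ fixes both ends of the chain, so it separates the two members of some link. Since $|S|\leq m$, the polynomial giving this link has the form $t(x,\pi e_1,\dots,\pi e_m)$. Then $(t(a,\bar e)\lor c)\land d$ and $(t(b,\bar e)\lor c)\land d$ are distinct elements of the interval $[c,d]=\{c,d\}$.
\end{proof}

\begin{lemma}
\label{lem:id}
One can compute a finite set of rules of $L$ from which $\phi\vdash\psi$ is derivable for every identity $\phi\approx\psi$ of $\V$.
\end{lemma}

\begin{proof}
For each $C\in\mathcal C$, each connective $f$ and each argument place of $f$, consider $C'(x):=C(f(w_1,\dots,x,\dots,w_r),\bar z)$. Apply Lemma~\ref{lem:ctx} in the free algebra of $\V$ over $x,y,\bar w,\bar z$. We obtain a sequence of formulas from $C'(x)$ to $C'(y)$ in which each step is either an identity of $\V$, or a passage between $C''(x,\bar e)$ and $C''(y,\bar e)$ with $C''\in\mathcal C$. Take all steps of the first kind as rules, in both directions. Add the rules $C(\lambda,\bar z)\dashv\vdash C(\mu,\bar z)$, with $\bar z$ fresh, for every $C\in\mathcal C$ and every $\lambda\approx\mu$ in a finite basis of $\V$. All these rules hold in $L$.

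Write $\phi\equiv\psi$ if $C(\phi,\bar\xi)$ and $C(\psi,\bar\xi)$ are interderivable for all $C\in\mathcal C$ and all formulas $\bar\xi$. Substitution in the above sequences shows that $\equiv$ is a congruence. By the second group of rules, it contains all instances of the basis, and hence all identities of $\V$. Since $x\in\mathcal C$, the claim follows.
\end{proof}

Let $\nu(p_0,\dots,p_m):=\bigvee_{i<j}(p_i\land p_j)$. We denote by $\R_0$ the rules of Lemma~\ref{lem:id} together with
\[
p\vdash p\lor q\qquad\text{and}\qquad p_0,\dots,p_m\vdash\nu(p_0,\dots,p_m).
\]
The last rule holds in $L$ because two of its $m+1$ variables must receive the same value. For $n\geq1$, let $\R_n$ consist of $\R_0$ and all rules of $L$ in $n$ fixed variables, written with fixed representatives of the formulas modulo $\V$. Each $\R_n$ is finite and computable.

\begin{definition}
Let $s:=m^m$. A matrix is \emph{small} if its algebra belongs to $\V$ and has at most $s$ elements, and its designated set is upward closed. We fix a finite set $\CS$ of representatives of the small matrices up to isomorphism, and define the following classes:
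\begin{enumerate}[(i)]
\item $\CW$ consists of the matrices that embed into a finite product of small matrices;
\item $\CQ$ consists of the models of $L$ in $\CW$;
\item $\CQ_n$ consists of the members of $\CW$ that validate all rules of $L$ in at most $n$ variables.
\end{enumerate}
\end{definition}

All three classes are closed under submatrices and finite products.

\begin{proposition}
\label{prop:red}
If $L$ is finitely axiomatizable, then $\CQ_n=\CQ$ for some $n$. Conversely, if $\CQ_n=\CQ$, then $\R_n$ axiomatizes $L$.
\end{proposition}

\begin{proof}
The first claim is clear. For the second, let $\Gamma\vdash_L\phi$ with $\Gamma$ finite. Let $\alg B$ be a finite free algebra of $\V$ whose generators include the variables involved, and let $D\subseteq B$ consist of the classes of the formulas derivable from $\Gamma$ in $\R_n$. By Lemma~\ref{lem:id}, derivability does not depend on the choice of representatives. The set $D$ is upward closed and closed under $\nu$, and $\la\alg B,D\ra$ validates the rules of $L$ in $n$ variables. It suffices to show that $\la\alg B,D\ra\in\CW$, for it is then a model of $L$ and $\phi$ is derivable.

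We follow the argument of Baker and Pixley~\cite{BP}. Write $\alg B$ as a subdirect product of finitely many algebras with at most $m$ elements. For $b\notin D$, choose a minimal set $J$ of coordinates with $\pi_J(b)\notin\pi_J[D]$. Suppose $J$ contains distinct $i_0,\dots,i_m$. By minimality, for each $j$ some $d_j\in D$ agrees with $b$ on $J\setminus\{i_j\}$. If all but one of the arguments of $\nu$ are equal, then $\nu$ returns their common value. So $\nu(d_0,\dots,d_m)\in D$ agrees with $b$ on $J$, a contradiction. Hence $\la\alg B,D\ra$ embeds into the product of the small matrices $\la\pi_J[\alg B],\pi_J[D]\ra$ with $|J|\leq m$.
\end{proof}

\section{A semantical criterion for finite axiomatizability}
\label{sec:sem}

In this Section we determine how $\CQ_n$ can differ from $\CQ$ for every $n$. We shall use the constants
\[
\kappa:=1+ms^2,\qquad \ell:=\kappa+3,\qquad N_0:=(2\kappa+1)(s+2).
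\]

\subsection{Safe morphisms}

\begin{definition}
A morphism $g\colon\mt B\to\mt S$ is \emph{safe} if $g(v(\phi))\in D_{\mt S}$ whenever $\Gamma\vdash_L\phi$ and $v$ is a valuation on $\mt B$ with $v[\Gamma]\subseteq D_{\mt B}$.
\end{definition}

The following facts are immediate and will be used without comment. Every morphism from or to a model of $L$ is safe, and the domain of a safe embedding is a model of $L$. A composite of morphisms is safe if one of its factors is. A morphism into a product is safe if and only if all its components are.

Safety is decidable for morphisms in $\CW$. Indeed, by structurality it suffices to test the rules in $|B|$ variables, and there are finitely many of these modulo $\V$. We next show that safety always depends on a bounded number of coordinates.

\begin{lemma}
\label{lem:loc}
Let $\mt B$ be a submatrix of a finite product $\prod_{i\in I}\mt B_i$ of members of $\CW$. Let $g\colon\mt B\to\mt S$ be a safe morphism that depends only on the coordinate $i_0$, and assume $|S|\leq s^2$. Then there is $J\subseteq I$ with $i_0\in J$ and $|J|\leq\kappa$ such that the induced map $\mt B_J\to\mt S$ is a safe morphism.
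\end{lemma}

\begin{proof}
Take a surjection $p\colon\alg P\to\alg B$ from a finite free algebra of $\V$, whose elements we treat as formulas, and let $\Gamma:=p^{-1}[D_{\mt B}]$. For each $a\in g[B]\setminus D_{\mt S}$, let $\phi_a$ be the largest element of $(gp)^{-1}(a)$. Since $g$ is safe, $\Gamma\nvdash_L\phi_a$. So there are $\la\alg A_a,D_a\ra\in\CM$ and $h_a\colon\alg P\to\alg A_a$ with $h_a[\Gamma]\subseteq D_a$ and $h_a(\phi_a)\notin D_a$.

For each $c\in h_a[P]\setminus D_a$, let $\psi_{a,c}$ be the largest element of $h_a^{-1}(c)$. Then $\psi_{a,c}\notin\Gamma$, so we can choose a coordinate at which $p(\psi_{a,c})$ is undesignated. Let $J$ consist of $i_0$ and the chosen coordinates. Then $|J|\leq\kappa$. Let $p_J\colon\alg P\to\alg B_J$ be the induced surjection. If $h_a(\psi)=c\notin D_a$, then $\psi\leq\psi_{a,c}$, and so $p_J(\psi)$ is undesignated. In other words, each $h_a$ designates everything that $p_J$ designates.

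Now let $\Delta\vdash_L\phi$, and consider a valuation on $\mt B_J$ that designates $\Delta$. Write it as $p_Jv$, with $v$ a valuation on $\alg P$. For every $a$, the valuation $h_av$ designates $\Delta$, and hence $\phi$. Therefore $v(\phi)\not\leq\phi_a$, and so $gp(v(\phi))\neq a$. It follows that $gp(v(\phi))\in D_{\mt S}$. This is the safety condition. Its instance for the rule $q\vdash q$ shows that the induced map is a morphism.
\end{proof}

\subsection{Links and obstructions}

\begin{definition}
A \emph{link} is a matrix $\mt T\in\CW$ together with morphisms $g\colon\mt T\to\mt S$ and $x,x'\colon\mt T\to\mt Y$, where $\mt S,\mt Y\in\CS$ and $x,x'$ agree on at least one element. We associate two kinds of matrices with a link.
\begin{enumerate}[(i)]
\item $\mt T^\sharp$ is the submatrix of $\mt T^2$ formed by the pairs $\la t,e\ra$ with $g(t)=g(e)$ and $x(e)=x'(e)$.
\item For $N\geq2$, $K_N(\mt T)$ is the submatrix of a power of $\mt T$ formed by the families $(t_{ij})_{1\leq i<j\leq N}$ for which there are $a\in S$ and \emph{labels} $y_1,\dots,y_N\in Y$ with
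\[
g(t_{ij})=a,\qquad x(t_{ij})=y_i,\qquad x'(t_{ij})=y_j\qquad\text{for all }i<j.
\]
The morphism $K_N(\mt T)\to\mt S$ sending such a family to $a$ is denoted by $g_N$.
\end{enumerate}
The link is \emph{admissible} if $\mt T^\sharp$ is a model of $L$, and \emph{harmless} if $g_N$ is safe for some $N$. An \emph{obstruction} is an admissible link that is not harmless.
\end{definition}

One may picture a link as an edge with endpoints $x$ and $x'$, and $K_N(\mt T)$ as a complete graph. A valuation of few variables cannot distinguish all the vertices, so it turns some edge into a loop. Admissibility says that one such loop is enough to produce a model.

A \emph{link morphism} is a morphism between links with the same $\mt S$ and $\mt Y$ that commutes with $g$, $x$ and $x'$. A link morphism $\mt T\to\mt T'$ induces morphisms $\mt T^\sharp\to(\mt T')^\sharp$ and $K_N(\mt T)\to K_N(\mt T')$. These are surjective if the given morphism is, since entries can be lifted independently. In particular, a link that maps to a harmless link is harmless.

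\begin{lemma}
\label{lem:n0}
A link is harmless if and only if $g_{N_0}$ is safe. Hence harmlessness is decidable.
\end{lemma}

\begin{proof}
Suppose $g_N$ is safe. By Lemma~\ref{lem:loc}, the induced morphism $K_N(\mt T)_J\to\mt S$ is safe for some non-empty set $J$ of at most $\kappa$ pairs. Let $i_1<\dots<i_d$ be the indices occurring in these pairs, so that $d\leq2\kappa$. They divide the remaining indices into $d+1$ possibly empty gaps. Choose $j_1<\dots<j_d$ in $\{1,\dots,N_0\}$ so that each of the corresponding $d+1$ gaps has more than $s$ elements.

Let $t\in K_{N_0}(\mt T)$. In the $r$-th gap, choose indices $p_r<p'_r$ with the same label. Define a monotone map $\pi\colon\{1,\dots,N\}\to\{1,\dots,N_0\}$ by sending $i_b$ to $j_b$ and the whole $r$-th gap to $p_r$. For $i<j$, put
\[
t^*_{ij}:=\begin{cases}t_{\pi(i)\pi(j)}&\text{if }\pi(i)<\pi(j),\\ t_{p_rp'_r}&\text{if }\pi(i)=\pi(j)=p_r.\end{cases}
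\]
Then $t^*\in K_N(\mt T)$ and $t^*_{i_bi_c}=t_{j_bj_c}$. So the projection $t\mapsto(t_{j_bj_c})_{\la i_b,i_c\ra\in J}$ is a morphism from $K_{N_0}(\mt T)$ into $K_N(\mt T)_J$. Its composite with the safe morphism above is $g_{N_0}$.
\end{proof}

A \emph{tile} is a link that is a submatrix of a product $\mt A_1\times\dots\times\mt A_\ell$ of members of $\CS$, with the first three projections as $g$, $x$ and $x'$. A tile $\mt R$ is \emph{good} if the morphism $\mt R^\sharp\to\mt A_4^2$ given by $\la t,e\ra\mapsto\la t_4,e_4\ra$ is safe. There are finitely many tiles, and we can compute which are good and which are harmless.

A \emph{coordinate system} of a link $\mt T$ is a finite family $U$ of morphisms $u\colon\mt T\to\mt A_u\in\CS$ that includes $g,x,x'$ and induces an embedding into $\prod_{u\in U}\mt A_u$. Every link has one. For $u_4,\dots,u_\ell\in U$, not necessarily distinct, let $\mt T[u_4,\dots,u_\ell]$ be the tile whose universe is the image of $\la g,x,x',u_4,\dots,u_\ell\ra$. This map is a surjective link morphism.

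\begin{lemma}
\label{lem:tile}
Let $U$ be a coordinate system of a link $\mt T$.
\begin{enumerate}[(i)]
\item If $\mt T$ is harmless, then so is some tile $\mt T[u_4,\dots,u_\ell]$.
\item If $\mt T$ is admissible, then for each $u\in U$ some tile $\mt T[u,u_5,\dots,u_\ell]$ is good.
\item If each $u\in U$ is the fourth component of a link morphism from $\mt T$ to a good tile, then $\mt T$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Suppose $g_N$ is safe. View $K_N(\mt T)$ as a submatrix of a product with one factor $\mt A_u$ for each pair $i<j$ and each $u\in U$. Take $J$ as in Lemma~\ref{lem:loc}, let $u_4,\dots,u_\ell$ list the members of $U$ occurring in $J$, and put $\mt R:=\mt T[u_4,\dots,u_\ell]$. Since $K_N(\mt T)\to K_N(\mt R)$ is onto, a coordinate projection maps $K_N(\mt R)$ to $K_N(\mt T)_J$. Hence $\mt R$ is harmless.

(ii) and (iii). View $\mt T^\sharp$ as a submatrix of $\prod_{u\in U}\mt A_u^2$. It is a model of $L$ if and only if its projections to all the factors $\mt A_u^2$ are safe. This gives (iii). For (ii), apply Lemma~\ref{lem:loc} to the projection to $\mt A_u^2$, list the resulting set $J$ as $u,u_5,\dots,u_\ell$, and put $\mt R:=\mt T[u,u_5,\dots,u_\ell]$. Since $\mt T^\sharp\to\mt R^\sharp$ is onto, a coordinate projection maps $\mt R^\sharp$ to $(\mt T^\sharp)_J$. Hence $\mt R$ is good.
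\end{proof}

By Ramsey's theorem, we can compute a number $M$ such that every colouring by tiles of the pairs from an $M$-element set has a homogeneous subset of size $N_0$. Let $n_0:=m^{M|\CS|}$.

\begin{theorem}
\label{th:obs}
The following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is finitely axiomatizable;
\item there is no obstruction;
\item there is no obstruction in which $g$, $x$ and $x'$ are surjective;
\item $\R_{n_0}$ axiomatizes $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are trivial.

(i)$\Rightarrow$(ii). Let $\mt T$ be an obstruction, let $n\geq1$, and take $N>s^n$. Since $g_N$ is not safe, $K_N(\mt T)\notin\CQ$. Given $n$ elements of $K_N(\mt T)$, there are $i<j$ such that each of them has $y_i=y_j$. The submatrix defined by $y_i=y_j$ embeds into a power of $\mt T^\sharp$ by
\[
t\mapsto\bigl(\la t_{i'j'},t_{ij}\ra\bigr)_{i'<j'},
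\]
so it is a model of $L$. Thus $K_N(\mt T)\in\CQ_n\setminus\CQ$. By Proposition~\ref{prop:red}, $L$ is not finitely axiomatizable.

(iii)$\Rightarrow$(iv). Assume that (iv) fails, so that $\CQ_{n_0}\neq\CQ$. Define the \emph{defect} of $\mt B\in\CW$ as the least $r$ for which there is an embedding
\[
\la f,h_1,\dots,h_r\ra\colon\mt B\to\mt F\times\mt S_1\times\dots\times\mt S_r,\qquad\mt F\in\CQ,\quad\mt S_i\in\CS.
\]
Such an embedding exists, since $\mt F$ may be a one-element model. Passing to a submatrix does not increase the defect. Choose $\mt B\in\CQ_{n_0}\setminus\CQ$ of least defect $r$ and, subject to this, of least size. Then all proper submatrices of $\mt B$ are models of $L$. Fix an embedding as above; we may take every $h_i$ to be surjective. Since $\mt B$ is not a model, some $h_i$ is not safe, say $g:=h_r$.

A member of $\CQ_{n_0}$ with at most $n_0$ elements is a model of $L$, so $|B|>n_0$. By Theorem~\ref{th:baker}, $\alg B$ therefore has more than $M|\CS|$ congruences with subdirectly irreducible quotient. Some $M$ of these quotients are isomorphic. This gives distinct surjective morphisms $x_1,\dots,x_M$ from $\mt B$ onto one matrix $\mt Y\in\CS$ in which every element is designated. They all agree on the least element of $B$. For $i<j$, let $\mt T_{ij}$ be the link formed by $\mt B$, $g$, $x_i$ and $x_j$.

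We claim that each $\mt T_{ij}$ is admissible. The equalizer $\mt E$ of $x_i$ and $x_j$ is a proper submatrix of $\mt B$, and hence a model. Consider the morphism
\[
\mt T_{ij}^\sharp\to(\mt F\times\mt E)\times\mt S_1\times\dots\times\mt S_{r-1},\qquad
\la b,e\ra\mapsto\la f(b),e,h_1(b),\dots,h_{r-1}(b)\ra.
\]
The omitted value $h_r(b)$ equals $g(e)$, so it is determined by $e$ and is designated whenever $e$ is. The morphism is therefore an embedding, and $\mt T_{ij}^\sharp$ has defect less than $r$. As a submatrix of $\mt B^2$, it belongs to $\CQ_{n_0}$. By the choice of $r$, it is a model, which proves the claim.

Suppose that all the $\mt T_{ij}$ are harmless. By Lemma~\ref{lem:tile}(i), each has a link morphism $f_{ij}$ to a harmless tile. By the choice of $M$, there are $N_0$ indices on whose pairs this tile is constant, say $\mt R$. Then $b\mapsto(f_{ij}(b))_{i<j}$, restricted to these indices, is a morphism $\mt B\to K_{N_0}(\mt R)$. Its composite with $g_{N_0}$ is $g$, so $g$ is safe by Lemma~\ref{lem:n0}. This is a contradiction. Hence some $\mt T_{ij}$ is an obstruction, and (iii) fails.
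\end{proof}

\begin{example}
We use the notation of~\cite{MR}. The De Morgan algebra $\alg{DM}_4$ has universe $\{0,a,b,1\}$, with $a$ and $b$ incomparable and fixed by $\nnot$. The algebra $\alg{IS}_6$ is obtained by adding new bounds $\hat0,\hat1$ and an operation $\nabla$ that fixes $\hat0$ and sends everything else to $\hat1$. Its subalgebras $\alg{IS}_5$ and $\alg{IS}_4$ omit $\{b\}$ and $\{a,b\}$, respectively. Collapsing $\{0,a,b,1\}$ to a point $0$ gives $\alg{IS}_3$. One has $\ISL=\Log\la\alg{IS}_6,{\uparrow}a\ra$. Let
\[
L:=\Log\bigl(\la\alg{IS}_4,{\uparrow}1\ra\times\la\alg{IS}_6,{\uparrow}a\ra\bigr),
\]
an analogue of the super-Belnap logic $\mathcal{ECQ}_\omega$ of~\cite{APR,Pr}. Since the first factor is a submatrix of the second, a rule holds in $L$ exactly when it holds in $\ISL$ or its premisses are unsatisfiable in $\la\alg{IS}_4,{\uparrow}1\ra$.

Let $\mt T$ be the submatrix of $\la\alg{IS}_6,{\uparrow}1\ra^2$ formed by the diagonal of $\alg{IS}_4$ and the pairs in $\{0,a,b,1\}^2$ having $a$ as an entry. Let $x,x'$ be the projections, and let $g$ be $x$ followed by the collapse onto $\la\alg{IS}_3,{\uparrow}0\ra$. The matrix $\mt T^\sharp$ is a model of $\ISL$, and it maps to $\la\alg{IS}_5,{\uparrow}1\ra$ by $\la t,e\ra\mapsto x(e)$. A set of formulas satisfiable in the latter matrix is satisfiable in $\la\alg{IS}_4,{\uparrow}1\ra$: give the value $1$ to the variables that had the value $a$. So $\mt T$ is admissible.

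Now assign to $p_i$ the element of $K_N(\mt T)$ whose $i$-th label is $b$ and whose other labels are $a$. This valuation designates the premiss of $\bigvee_{i\leq N}(p_i\land\nnot p_i)\vdash\bot$, which is a rule of $L$. Hence no $g_N$ is safe. Thus $\mt T$ is an obstruction, and $L$ is not finitely axiomatizable.
\end{example}

\section{Axiomatizing lattice-based logics}
\label{sec:ax}

Theorem~\ref{th:obs} provides a calculus that works if any finite calculus does. It remains to decide whether an obstruction exists.

\subsection{Finite models with an acyclic relation}

Consider a finite relational signature with constants and a binary symbol $\succ$, and write $\succ^*$ for the reflexive and transitive closure of $\succ$. Let $\Theta$ be a finite set of ground atoms and of sentences $\forall\bar z\,(P(\bar z)\to\psi(\bar z))$, where $P$ is a relation symbol and $\psi$ is existential positive. Let $\chi$ be an existential positive sentence in which $\succ^*$ may also occur.

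Problems of the following kind are studied over arbitrary structures in~\cite{ABBV}. The idea of replacing finite models by trees that satisfy a boundedness condition comes from~\cite{Bo02}.

\begin{lemma}
\label{lem:fin}
It is decidable whether $\Theta\cup\{\neg\chi\}$ has a finite model in which $\succ$ is acyclic.
\end{lemma}

\begin{proof}
Call a structure \emph{shallow} if the lengths of its directed $\succ$-walks are bounded. Rename the bound variables of $\Theta$ apart, and let $w$ be the total number of variables and constants. We claim that the following conditions on $\Theta\cup\{\neg\chi\}$ are equivalent:
\begin{enumerate}[(a)]
\item it has a finite model in which $\succ$ is acyclic;
\item it has a countable shallow model of tree-width at most $w$;
\item it has a shallow model.
\end{enumerate}

Let $\mathfrak M$ be as in (a). We build a tree of bags, each a copy of a substructure of $\mathfrak M$. The root is a copy of the substructure on the constants. For each bag, each sentence $\forall\bar z\,(P(\bar z)\to\psi(\bar z))$ of $\Theta$ and each fact $P(\bar a)$ in the bag, we add a child. The child is a copy of the substructure on the constants, $\bar a$ and witnesses for $\psi(\bar a)$, and it shares only the constants and $\bar a$ with its parent. The union of the bags satisfies $\Theta$, has tree-width at most $w$, and maps homomorphically to $\mathfrak M$. Hence it is shallow and falsifies $\chi$. This proves (b), which implies (c).

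Assume (c), and let $H$ bound the lengths of walks. Replace $\succ^*$ in $\chi$ by the existential positive formula saying that there is a walk of length at most $H$, and add the sentence saying that there is no walk of length $H+1$. The resulting finite theory is satisfiable and lies in the guarded negation fragment. A finite model of it, given by Theorem~\ref{th:gn}, witnesses (a).

To decide (b), we use the standard coding of countable structures of bounded tree-width by labelled infinite binary trees. A label describes a bag on a fixed finite set of names, and equal names at adjacent nodes denote the same element. An element is represented by its topmost occurrence, and a finite set of elements by one finite set of nodes for each name. Weak monadic second-order sentences about the structure then translate effectively into such sentences about the tree.

The relation $a\succ^*b$ is definable in this way: it says that there is a finite set $Z\ni a$ such that every subset of $Z$ containing $a$ and closed under $\succ$ within $Z$ contains $b$. Shallowness says that $\succ$ is acyclic and that there are no arbitrarily large finite $\succ^*$-chains. Chains are unbounded in size exactly when one of their representing sets is. So (b) is the satisfiability of a sentence of WMSO+U, and Theorem~\ref{th:wmso} applies.
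\end{proof}

\subsection{Searching for obstructions}

An \emph{implication} over a product $\mt A_1\times\dots\times\mt A_\ell$ is a quadruple $\la i,a,j,b\ra$ with $a\in A_i$ and $b\in A_j$. A tuple $t$ \emph{satisfies} it if $t_i\geq a$ implies $t_j\geq b$. For a tile $\mt R$, let $\Imp\mt R$ be the set of implications satisfied by all its tuples. A set $\Phi$ of implications \emph{defines} $\mt R$ if $R$ is the set of all tuples of the product that satisfy $\Phi$. A tile is \emph{subdirect} if it projects onto each of its factors.

Fix $\mt S,\mt Y\in\CS$, and consider only links and tiles with these two codomains. We use a signature with the symbol $\succ$, a relation $P_{\mt A}$ for each $\mt A\in\CS$ whose argument places are indexed by $A$, and three tuples of constants $z^1,z^2,z^3$ indexed by $S,Y,Y$. Let $\Theta$ consist of $P_{\mt S}(z^1)$, $P_{\mt Y}(z^2)$, $P_{\mt Y}(z^3)$ and, for each $\mt A\in\CS$, the sentence
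\[
\forall z^4\Bigl(P_{\mt A}(z^4)\to\bigvee_{\mt R}\exists z^5\dots z^\ell\Bigl(\bigwedge_{i\geq5}P_{\mt A_i}(z^i)\land\bigwedge_{\la i,a,j,b\ra\in\Imp\mt R}z^i_a\succeq z^j_b\Bigr)\Bigr).
\]
Here $\mt R\subseteq\mt A_1\times\dots\times\mt A_\ell$ ranges over the good subdirect tiles with $\mt A_4=\mt A$, and $\succeq$ abbreviates `$\succ$ or $=$'. Let $\chi$ be
\[
\bigvee_{\mt R,\Phi}\exists z^4\dots z^\ell\Bigl(\bigwedge_{i\geq4}P_{\mt A_i}(z^i)\land\bigwedge_{\la i,a,j,b\ra\in\Phi}z^i_a\succ^*z^j_b\Bigr),
\]
where $\mt R\subseteq\mt A_1\times\dots\times\mt A_\ell$ ranges over the harmless tiles and $\Phi$ over the sets of implications that define $\mt R$. Empty disjunctions are false. Both $\Theta$ and $\chi$ are computable.

\begin{proposition}
\label{prop:code}
If there is an obstruction with $g,x,x'$ surjective, then $\Theta\cup\{\neg\chi\}$ has a finite model in which $\succ$ is acyclic. Conversely, if it has a finite model, then there is an obstruction.
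\end{proposition}

\begin{proof}
Let $\mt T$ be an obstruction with $g,x,x'$ surjective. The surjective morphisms $u\colon\mt T\to\mt A_u\in\CS$ form a coordinate system. For $a\in A_u$, let $c^u_a$ be the least $t\in T$ with $u(t)\geq a$. Then
\begin{equation}
\label{eq:imp}
c^u_a\geq c^v_b\quad\text{iff}\quad\text{for all }t\in T,\ u(t)\geq a\text{ implies }v(t)\geq b.
\end{equation}
On the set $T$, interpret $\succ$ as the strict lattice order $>$, each $P_{\mt A}$ as $\{c^u:\mt A_u=\mt A\}$, and the constants as $c^g,c^x,c^{x'}$. By Lemma~\ref{lem:tile}(ii) and~\eqref{eq:imp}, this structure satisfies $\Theta$. Suppose that $c^{u_4},\dots,c^{u_\ell}$ witnessed the disjunct of $\chi$ given by $\mt R$ and $\Phi$. By~\eqref{eq:imp}, $\la g,x,x',u_4,\dots,u_\ell\ra$ would then be a link morphism from $\mt T$ to the harmless tile $\mt R$, which is impossible. This proves the first claim.

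Conversely, let $\mathfrak M$ be a finite model of $\Theta\cup\{\neg\chi\}$. A \emph{node} is a pair $u=\la\mt A_u,c^u\ra$ such that $P_{\mt A_u}(c^u)$ holds. The constants name three nodes. For each node $u$, use $\Theta$ to choose a good subdirect tile $\mt R_u$ and witnessing nodes $u_1,\dots,u_\ell$, where $u_1,u_2,u_3$ are the named nodes and $u_4=u$. Let $\mt T$ be the submatrix of $\prod_u\mt A_u$ with universe
\[
T:=\{t:\la t_{u_1},\dots,t_{u_\ell}\ra\in R_u\text{ for every node }u\}.
\]
Since the tiles are subdirect, $T$ contains the least tuple of the product. So $\mt T$ is a link, with the projections to the named nodes as $g,x,x'$. All the projections together form a coordinate system, and $\mt T$ is admissible by Lemma~\ref{lem:tile}(iii).

To show that $\mt T$ is not harmless, we compute its projections. Draw an arrow $\la u_i,a\ra\to\la u_j,b\ra$ for every node $u$ and every $\la i,a,j,b\ra\in\Imp\mt R_u$, and let $\to^*$ denote reachability. If $\la v,a\ra\to^*\la w,b\ra$, then $c^v_a\succ^*c^w_b$ in $\mathfrak M$, and every $t\in T$ with $t_v\geq a$ has $t_w\geq b$. Define a tuple $t^{v,a}$ by
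\[
t^{v,a}_w:=\bigvee\{b\in A_w:\la v,a\ra\to^*\la w,b\ra\}.
\]
We claim that $t^{v,a}\in T$. Fix a node $u$. Whenever $\la v,a\ra\to^*\la u_i,b\ra$, let $r^{i,b}$ be the least tuple of $R_u$ whose $i$-th entry is at least $b$. For every $j$ we have $\la i,b,j,r^{i,b}_j\ra\in\Imp\mt R_u$, and hence $r^{i,b}_j\leq t^{v,a}_{u_j}$. It follows that $\la t^{v,a}_{u_1},\dots,t^{v,a}_{u_\ell}\ra$ is the join of the tuples $r^{i,b}$, an empty join being the least tuple. So it belongs to $R_u$, as claimed.

Suppose now that $\mt T$ is harmless. By Lemma~\ref{lem:tile}(i), its projection to some nodes $w_1,\dots,w_\ell$, the first three being the named ones, is a harmless tile $\mt R$. Let
\[
\Phi:=\{\la i,a,j,b\ra:\la w_i,a\ra\to^*\la w_j,b\ra\}.
\]
Every tuple of $R$ satisfies $\Phi$. Conversely, if $r$ satisfies $\Phi$, then $\bigvee_it^{w_i,r_i}$ is an element of $T$ whose entry at each $w_j$ is $r_j$, so $r\in R$. Thus $\Phi$ defines $\mt R$, and $c^{w_4},\dots,c^{w_\ell}$ witness $\chi$ in $\mathfrak M$. This contradiction shows that $\mt T$ is an obstruction.
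\end{proof}

We can now prove the main result of the paper.

\begin{theorem}
\label{th:main}
There is an algorithm that, given a finite lattice-based set $\CM$ of finite matrices in a finite signature, decides whether $\Log\CM$ is finitely axiomatizable. If it is, the algorithm outputs a finite Hilbert calculus for it.
\end{theorem}

\begin{proof}
For each pair $\mt S,\mt Y\in\CS$, compute $\Theta$ and $\chi$ and apply Lemma~\ref{lem:fin}. If some answer is positive, then an obstruction exists by Proposition~\ref{prop:code}, and $\Log\CM$ is not finitely axiomatizable by Theorem~\ref{th:obs}. If all answers are negative, then there is no obstruction with $g,x,x'$ surjective, and $\R_{n_0}$ axiomatizes $\Log\CM$.
\end{proof}

In particular, relative axiomatizations of the kind sought in~\cite[Sec.~5]{MR} can be both found and verified mechanically.

\begin{corollary}
Let $L_0$ be $\B$ or $\ISL$, and let $\CM$ be a finite set of finite models of $L_0$. It is decidable whether $\Log\CM$ is finitely axiomatizable relative to $L_0$. Given also a finite set $\R$ of rules, it is decidable whether $\Log\CM=L_0+\R$.
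\end{corollary}

\begin{proof}
Replace the members of $\CM$ by their Leibniz reductions. These are De Morgan or involutive Stone algebras with a lattice filter~\cite{Fo97,MR}, so Theorem~\ref{th:main} applies. Since $L_0$ is finitely axiomatizable, relative and absolute finite axiomatizability coincide. This proves the first claim.

For the second, we may assume that a finite calculus for $\Log\CM$ has been found, as otherwise the answer is negative. We check that $\R$ is valid in $\CM$ and that each rule of the calculus holds in $L_0+\R$. The latter is decidable: by structurality a derivation needs no additional variables, so it can be searched for in a finite free De Morgan or involutive Stone algebra.
\end{proof}

\section{Axiomatizing finite-valued super-Belnap logics}
\label{sec:sb}

For extensions of $\B$, in the language $\{\land,\lor,\nnot,\bot,\top\}$, the algorithm can be replaced by a list. The use of graphs in this setting is due to P\v{r}enosil~\cite{Pr}, who showed in this way that certain finitely axiomatized super-Belnap logics are not finite-valued. We prove the version of the translation that we need.

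\subsection{Matrices and graphs}

In this Section a \emph{matrix} is a pair $\mt A=\la\alg A,{\uparrow}e\ra$ with $\alg A$ a finite De Morgan algebra. Every finite-valued super-Belnap logic is determined by finitely many of these~\cite[Thm.~3.14]{Fo97}. \emph{Graphs} are finite and undirected, and some of their vertices may be \emph{marked}. Loops count as edges, and a vertex is \emph{isolated} if it lies on no edge. A marked vertex is required to have no neighbour other than itself. We write $(X,u)\to(Y,y)$ if some edge-preserving map $X\to Y$ sends $u$ to $y$, and moreover $y$ is marked if $u$ is. The marks of the other vertices play no role in this relation.

The graph $\G(\mt A)$ has as vertices the maximal join-irreducible elements below $e$. Two vertices $v,w$ are adjacent if $v\not\leq\nnot w$, and $v$ is marked if $v\leq c\lor\nnot c$ for all $c\in A$. Taking $c=w$ shows that a marked vertex is adjacent to no other vertex $w$. Products of matrices correspond to disjoint unions of graphs, which we denote by $+$.

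The free De Morgan algebra $\alg F_n$ is the free bounded distributive lattice over the $2n$ literals. For $\gamma\in F_n$, write $\G(\gamma)$ for the graph of $\la\alg F_n,{\uparrow}\gamma\ra$. Its vertices may be identified with the minimal sets $C$ of literals such that $\bigwedge C\leq\gamma$. Two of them are adjacent if no literal of one is complementary to a literal of the other. A vertex is marked if it contains $p$ or $\nnot p$ for each of the $n$ variables $p$.

Every graph without marked vertices has the form $\G(\gamma)$. To see this, take a variable $q_u$ for each vertex, a variable $p_{uv}$ for each ordered non-adjacent pair (possibly with $u=v$), and one further variable. Represent $u$ by the set consisting of $q_u$, all $p_{uv}$ and all $\nnot p_{vu}$. We may also add one isolated marked vertex, represented by the set of all literals other than the $q_u$.

For a vertex $C$ of $\G(\gamma)$, let $\rho(\gamma,C)$ be the rule with premiss $\gamma$ whose conclusion is the disjunction of the literals outside $C$.

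\begin{lemma}
\label{lem:graph}
A matrix $\mt A$ refutes $\rho(\gamma,C)$ if and only if $(\G(\mt A),w)\to(\G(\gamma),C)$ for some vertex $w$.
\end{lemma}

\begin{proof}
Let $h$ refute the rule, and choose a vertex $w$ that is not below the value of the conclusion. Each vertex $v$ is join-prime, so $v\leq h(\bigwedge f(v))$ for some vertex $f(v)$ of $\G(\gamma)$. Then $f(w)\subseteq C$, and so $f(w)=C$. If $p\in f(v)$ and $\nnot p\in f(v')$, then $v\leq h(p)\leq\nnot v'$. Hence $f$ preserves edges. If $w$ is marked, it lies below $h(p)$ or $\nnot h(p)$ for each $p$, so $C$ is marked.

Conversely, let $f$ witness the displayed relation. For each variable $p$, put
\[
\alpha_p:=\bigvee\{v:p\in f(v)\},\qquad\beta_p:=\bigvee\{v:\nnot p\in f(v)\}.
\]
Since $f$ preserves edges, $\alpha_p\leq\nnot\beta_p$. Let $c_p:=\bot$ if $\nnot p\in C$, and let $c_p:=\top$ if $p\in C$ and $\nnot p\notin C$. In the remaining case $C$, and hence $w$, is unmarked, and we choose $c_p$ with $w\not\leq c_p\lor\nnot c_p$. Put $h(p):=(c_p\lor\alpha_p)\land\nnot\beta_p$. Then
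\[
\alpha_p\leq h(p)\leq c_p\lor\alpha_p,\qquad\beta_p\leq\nnot h(p)\leq\nnot c_p\lor\beta_p.
\]
The lower bounds give $e\leq h(\gamma)$. Since the vertices are join-prime and pairwise incomparable, the upper bounds show that $w$ is not below the value of any literal outside $C$. So $h$ refutes the rule.
\end{proof}

Let $\CM$ be a finite set of matrices, and let $\CG$ be the set of their graphs. A vertex $u$ of a graph $X$ is \emph{covered} if $(W,w)\to(X,u)$ for some $W\in\CG$ and some $w$. The graph $X$ is \emph{full} if all its vertices are covered.

\begin{lemma}
\label{lem:full}
Let $L=\Log\CM$ and $\gamma\in F_n$.
\begin{enumerate}[(i)]
\item $\la\alg F_n,{\uparrow}\gamma\ra$ is a model of $L$ if and only if $\G(\gamma)$ is full.
\item Let $L$ be axiomatized by rules in $r$ variables. Suppose that $y$ is covered in $Y$ whenever $(\G(\gamma),u)\to(Y,y)$ and $|Y|\leq4^r$. Then $\G(\gamma)$ is full.
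\end{enumerate}
\end{lemma}

\begin{proof}
(i). By structurality, the matrix fails to be a model exactly when $\gamma\vdash_L\phi$ for some $\phi\in F_n$ with $\gamma\not\leq\phi$. Now $\gamma\not\leq\phi$ holds if and only if $\phi$ lies below the conclusion of some $\rho(\gamma,C)$. So the matrix is a model if and only if no $\rho(\gamma,C)$ holds in $L$. Apply Lemma~\ref{lem:graph}.

(ii). If $\G(\gamma)$ is not full, then some $h\colon\alg F_r\to\alg F_n$ refutes a rule of $L$ in $\la\alg F_n,{\uparrow}\gamma\ra$. Let $\delta$ be the least element of $h^{-1}[{\uparrow}\gamma]$. Then $\la\alg F_r,{\uparrow}\delta\ra$ is not a model, so $\G(\delta)$ has an uncovered vertex $C$. The valuation $h$ refutes $\rho(\delta,C)$, and hence $(\G(\gamma),u)\to(\G(\delta),C)$ for some $u$. As $|\G(\delta)|\leq4^r$, this contradicts the hypothesis.
\end{proof}

A finitary super-Belnap logic is determined by its models of the form $\la\alg F_n,{\uparrow}\gamma\ra$. So, to identify $\Log\CM$, it is enough to know which graphs are full.

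\subsection{The classification}

For odd $k=2j+1$, let $Y_k$ be the path with vertices $0,\dots,j+1$ and a loop at $j+1$. Let $Y_2$ consist of an isolated vertex $0$ and a loop. No vertices are marked. Write $(Y_k,0)$ as $(\G(\gamma),C)$, and let $(\mathrm W_k)$ be the rule $\rho(\gamma,C)$. Each rule in the following table is valid in a matrix exactly when its graph has the stated property.

\begin{center}
\begin{tabular}{lll}
(EM) & $\vdash p\lor\nnot p$ & all vertices are marked\\
(DS) & $p\land(\nnot p\lor q)\vdash q$ & no vertex is isolated\\
(ECQ) & $p\land\nnot p\vdash q$ & there is an edge, or there are no vertices\\
(ECQ$^-$) & $p\land\nnot p\vdash q\lor\nnot q$ & there is an edge, or all vertices are marked\\
$(\mathrm W_k)$ & & each unmarked vertex is on a closed $k$-walk
\end{tabular}
\end{center}

Indeed, a vertex $w$ is isolated if and only if $w\leq\nnot e$. Hence $p\land\nnot p$ is satisfiable if and only if there is no edge, which settles (ECQ) and (ECQ$^-$). The case of (EM) is immediate. If $w$ is isolated, then (DS) is refuted by sending $p$ to $e$ and $q$ to the join of the other vertices. Conversely, if $h$ refutes (DS), then any vertex not below $h(q)$ is below $\nnot h(p)\leq\nnot e$. Finally, $(X,u)\to(Y_k,0)$ holds if and only if $u$ is unmarked and lies on no closed walk of length $k$. For odd $k$, the required map is the distance from $u$, truncated at $j+1$.

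\begin{theorem}
\label{th:sb}
A non-trivial super-Belnap logic is both finite-valued and finitely axiomatizable if and only if it is one of the following:
\begin{enumerate}[(i)]
\item $\B$, $\ \B+\mathrm{(ECQ^-)}$ or $\ \B+\mathrm{(ECQ)}$;
\item $\B+\rho$, $\ \B+\rho+\mathrm{(ECQ)}$ or $\ \B+\rho+\mathrm{(DS)}$, where $\rho$ is $\mathrm{(EM)}$, $(\mathrm W_2)$, or $(\mathrm W_k)$ for some odd $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_0$ be an isolated vertex, $Z_1$ a loop, $Z_2$ an edge between two vertices, and $Z_k$ the $k$-cycle for odd $k\geq3$, all unmarked. Let $P$ be an isolated marked vertex, and let $Z_*$ be a marked loop. The last two are the graphs of the three-element matrix of the Logic of Paradox and of the two-element Boolean matrix.

By the table and Lemma~\ref{lem:full}(i), the logics in (i) are obtained by taking $\CG$ to be $\{Z_0\}$, $\{Z_0+Z_2,P\}$ and $\{Z_0+Z_2\}$, respectively. Those in (ii) are obtained from $\{Z,P\}$, $\{Z+P\}$ and $\{Z\}$, where $Z=Z_*$ for (EM) and $Z=Z_k$ for $(\mathrm W_k)$. So all the listed logics are finite-valued. They are finitely axiomatizable because $\B$ is.

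Conversely, let $L=\Log\CM$ be non-trivial and axiomatized by rules in $r$ variables. Let $d$ bound the sizes of the graphs in $\CG$. Fix an unmarked graph $H$ of girth greater than $d$ and chromatic number greater than $4^r$. Any graph with at most $4^r$ vertices to which $H$ maps has a loop.

\emph{Case 1: some member of $\CG$ has an isolated unmarked vertex.} Then every graph with a loop is full. By Lemma~\ref{lem:full}(ii), $Z_0+H$ is full. The image of a graph covering the vertex of $Z_0$ is a forest, so this vertex is also covered in $Z_0+Z_2$. Hence every graph with an edge is full. Edgeless graphs can only be covered by edgeless members of $\CG$. If one of these has an unmarked vertex, then $L=\B$. If none does but one is non-empty, then $L=\B+\mathrm{(ECQ^-)}$. Otherwise $L=\B+\mathrm{(ECQ)}$.

\emph{Case 2: no member of $\CG$ has an isolated unmarked vertex.} If $\CG$ has no unmarked vertices at all, let $\rho$ be (EM) and $k:=1$. Otherwise let $\rho$ be $(\mathrm W_k)$, where $k$ is chosen as follows. If some unmarked vertex lies in a bipartite component, then $k:=2$. If not, $k$ is the least odd number such that all unmarked vertices of $\CG$ lie on closed $k$-walks. Every full graph has the property corresponding to $\rho$. We claim that, in every graph $X$ with this property:
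\begin{enumerate}[(a)]
\item all non-isolated vertices are covered;
\item if $X$ has an edge and some member of $\CG$ has an isolated vertex, then all isolated vertices are covered.
\end{enumerate}
This claim finishes the proof. If no member of $\CG$ has an isolated vertex, then $L=\B+\rho+\mathrm{(DS)}$. If some non-empty member of $\CG$ is edgeless, then all marked vertices are covered and $L=\B+\rho$. In the remaining case $L=\B+\rho+\mathrm{(ECQ)}$.

Note that the isolated vertices of $X$ are marked, and all its other vertices lie on closed $k$-walks. For $k=1$ the claim is immediate, since every graph maps to a loop. So let $k\geq2$. As $Z_k$ is vertex-transitive, a loopless graph maps to $Z_k$ as soon as all its blocks do, and the image of one vertex can be prescribed.

\emph{Step 1: the vertices of $Z_k$ are covered in $Z_k+Z_1$.} For $k=2$ this follows from the choice of $k$. Let $k\geq3$, and choose $W\in\CG$ with an unmarked vertex $w$ whose shortest odd closed walk has length $k$. Apply Theorem~\ref{th:sparse} to $W-w$, with the neighbourhood of $w$ as a unary relation. Then add a vertex $w'$ adjacent to the members of the new unary relation. We obtain an unmarked graph $W'$ such that $W'-w'$ has girth greater than $d$ and $(W',w')\to(W,w)$. Moreover, $(W',w')\to(Y,y)$ implies $(W,w)\to(Y,y)$ whenever $|Y|\leq4^r$.

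Every subgraph of $W'$ with at most $d$ vertices maps to $Z_k$. Indeed, without $w'$ it is a forest, which we colour properly by $0$ and $1$. Split $w'$ into vertices $w_0,w_1$ of colours $0,1$, each inheriting the neighbours of the opposite colour. A path from $w_0$ to $w_1$ gives an odd closed walk at $w$ in $W$, so it has length at least $k$. Send each vertex to its distance from $w_0$ if this is at most $k$. Send the other vertices to $k-1$ or $k$ according as their colour is $0$ or $1$. This maps the split graph to a path of length $k$, with $w_0$ and $w_1$ going to its ends. Identifying the ends gives the required map.

Now start with one vertex $o$, of generation $0$. For $i=0,\dots,d-1$, attach a new copy of $W'$ to each vertex of generation $i$, identifying $w'$ with that vertex; the other vertices of the copy have generation $i+1$. Put a loop on each vertex of generation $d$. In the resulting graph $X_1$, every vertex has a loop or plays the role of $w'$ in a copy of $W'$. So $X_1$ is full by Lemma~\ref{lem:full}(ii). Take $W''\in\CG$ with $(W'',w'')\to(X_1,o)$. The image of the component of $w''$ is connected and has at most $d$ vertices, so it avoids generation $d$. Each of its blocks lies in a copy of $W'$, so it maps to $Z_k$. Sending the other components of $W''$ to $Z_1$ completes Step~1.

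\emph{Step 2: removing the loop.} Let $X_2$ be $H$ with a copy of $Z_k$ attached at each vertex. If some member of $\CG$ has an isolated vertex, add a copy of $P$ as well. Suppose $(X_2,u)\to(Y,y)$ with $|Y|\leq4^r$. Then $Y$ has a loop. If $u$ is unmarked, then $y$ lies on a closed $k$-walk and is covered by Step~1. If $u$ is marked, then so is $y$, and we cover $y$ by an isolated vertex, sending the rest of its graph to the loop. So $X_2$ is full by Lemma~\ref{lem:full}(ii).

Every subgraph of $X_2$ with at most $d$ vertices maps to $Z_k$, since its non-trivial blocks are edges or $k$-cycles. Hence $Z_k$ is full, which gives (a). If $P$ was added, then its vertex is covered in $Z_k+P$, which gives (b).
\end{proof}

The familiar logics occur at the beginning of the list. The rule (EM) yields the Logic of Paradox and, with (DS), classical logic. The rule $(\mathrm W_1)$ yields Kleene's logic of order and, with (DS), strong Kleene logic. Exactly True Logic is $\B+(\mathrm W_2)+\mathrm{(DS)}$. For odd $k$, the cycle $Z_{k+2}$ has the property of $(\mathrm W_{k+2})$ but not that of $(\mathrm W_k)$, so each of the three families in (ii) is infinite.

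\section{Conclusions and future work}
\label{sec:conc}

For finite lattice-based matrices, both the existence of a finite Hilbert calculus and its construction are algorithmic matters, and every negative answer has a finite witness. The procedure is far from efficient. It would be useful to determine the complexity of the problem, and to find out how many variables a finite calculus may really need.

Upward closure of the designated sets was essential in Proposition~\ref{prop:red} and Lemma~\ref{lem:loc}, and we do not know whether Theorem~\ref{th:main} survives without it. We also leave open the converse problem of deciding whether a finitely axiomatized extension of $\ISL$ is finite-valued. Lastly, one may hope for a list like that of Theorem~\ref{th:sb} for the extensions of $\ISL$. The construction of involutive Stone algebras from De Morgan algebras in~\cite{MR} suggests that families of graphs would then take the place of single graphs.

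\end{document}
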